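\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Vv}{\mathcal V}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
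\newcommand{\uSpc}{\ul{\mathrm{Spc}}}
\newcommand{\Sgl}{\ul{\mathrm{Sp}}^{\mathrm{gl}}}
\newcommand{\SQ}{\ul{\mathrm{Sp}}^{\mathrm{gl}}_{\Qq}}
\newcommand{\uFun}{\ul{\mathrm{Fun}}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\EP}{\widetilde E\mathcal P}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Deflations and the universal property of global spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal property of global spectra, due to Cnossen--Lenz--Linskens for finite groups and to Brink--Lenz for compact Lie groups, involves Wirthm\"uller isomorphisms only for injective homomorphisms. We extend it to arbitrary homomorphisms of compact Lie groups. For every class of homomorphisms that contains the injections and is closed under composition and base change, we identify the free presentable representation stable global $\infty$-category with Wirthm\"uller isomorphisms for this class, and we compute the mapping spectra between its generators. We prove that its sphere has a tom Dieck splitting rationally, but in general not integrally, and deduce that different classes give different theories.
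\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many equivariant cohomology theories exist for all compact Lie groups at once, compatibly with restriction along homomorphisms. They are represented by the \emph{global spectra} of Schwede \cite{Sch1}. To say what is universal about these, one considers $G$-global spectra for all $G$ simultaneously. They form a \emph{global $\infty$-category} $\Sgl$, that is, a diagram of $\infty$-categories indexed by groups and their homomorphisms. Cnossen, Lenz, and Linskens \cite[Theorem~C]{CLL1} proved that, for finite groups, $\Sgl$ is the free presentable global $\infty$-category that is \emph{equivariantly stable}. Linskens \cite{Lin} showed that one may ask instead for the representation spheres to act invertibly. In this form, Brink and Lenz \cite{BL} recently extended the theorem to all compact Lie groups.

\subsubsection*{Wirthm\"uller isomorphisms and deflations}
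In a presentable global $\infty$-category, restriction along any homomorphism $\alpha$ has a left adjoint $\alpha_!$ and a right adjoint $\alpha_*$. The stability conditions above compare the two only when $\alpha$ is injective, and accordingly global spectra only have transfers along injections. Important examples also have transfers along surjections, known as \emph{deflations}. For instance, Gepner and Meier \cite{GM} proved that $\mathrm{TMF}^G$ is dualizable for every abelian compact Lie group $G$ and conjectured this for all $G$. Such a duality leads to transfers along arbitrary homomorphisms, twisted by the adjoint representations \cite{LY}.

For finite groups, the universal theory with deflations is understood. Building on work of Harpaz \cite{Har}, it is described in \cite{CLL3} by Mackey functors on spans of groupoids; see \cite{BDL} for applications to tempered cohomology. That approach needs truncated maps and untwisted norms, so it does not apply to groups of positive dimension. The aim of this article is to prove the universal property for all compact Lie groups and all possible classes of deflations.

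\subsection{Global spectra with deflations}
A \emph{deflation system} is a class $\Qq$ of homomorphisms of compact Lie groups that contains the injections and is closed under composition and base change. The smallest one is the class $\Orb$ of injections and the largest one is the class $\Glo$ of all homomorphisms. In between lie, for example, the homomorphisms with finite kernel and those with solvable kernel.

Let $\Dd$ be a presentable global $\infty$-category on which the representation spheres act invertibly. A surjection $q$ with kernel $N$ has a \emph{norm map}
\[
\Nm_q\colon q_!(S^{\mathfrak n}\otimes-)\longrightarrow q_*,
\]
where $\mathfrak n$ is the Lie algebra of $N$. We call $\Dd$ \emph{$\Qq$-stable} if this is an equivalence for all surjections in $\Qq$. For $\Qq=\Glo$, this says that limits indexed by arbitrary finite global spaces commute with all global colimits.

\subsubsection*{The universal property}
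We define a global $\infty$-category $\SQ$ of \emph{global spectra with $\Qq$-deflations} in the style of Segal's $\Gamma$-spaces. An object assigns a space $F(G,X)$ to each group $G$ and each finite $G$-global spectrum $X$ with cells in $\Qq$. It is left exact in $X$, and it satisfies a Segal condition
\[
F\big(G,\alpha_!(S^{\mathfrak k-\mathfrak g}\otimes Y)\big)\simeq F(K,Y)\qquad\text{for $\alpha\colon K\to G$ in $\Qq$.}
\]

\begin{introthm}[Universal property, \ref{thm:A}]\label{intro:A}
For every deflation system $\Qq$, the global $\infty$-category $\SQ$ is presentable and $\Qq$-stable. It is free on one generator $\bS$: if $\Dd$ is presentable and $\Qq$-stable, then evaluation at $\bS$ is an equivalence
\[
\uFun^{\mathrm L}(\SQ,\Dd)\iso\Dd .
\]
\end{introthm}

For $\Qq=\Orb$ we get back $\Sgl$ and the theorem of Brink and Lenz. That case is an input to our proof.

\subsubsection*{Free objects}
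Theorem~\ref{intro:A} does not by itself show that $\SQ$ is non-zero. Most of our work goes into computing it. Let $\bP\colon\Sgl\to\SQ$ be the left adjoint that preserves $\bS$. Let $\Oo_G$ be the $\infty$-category whose objects are the maps $BK\to BG$ in $\Qq$ and whose morphisms are the \emph{injective} maps over $BG$.

\begin{introthm}[Mapping spectra, \ref{thm:B}]\label{intro:B}
For every $G$-global spectrum $X$ there is a natural equivalence
\[
\map(\bS,\bP X)\simeq\colim_{(\alpha\colon K\to G)\in\Oo_G}\big(S^{\mathfrak g-\mathfrak k}\otimes\alpha^*X\big)^K .
\]
\end{introthm}

By adjunction, this determines the mapping spectra between the compact generators of $\SQ(BG)$.

\subsubsection*{The tom Dieck splitting}
For a surjection $q\colon L\to G$, let $\Aut(q)$ be the space of automorphisms of $BL$ over $BG$. It acts on a sphere $\lambda_q$ whose dimension is that of $\ker(q)\cap Z(L)$. For a global space $W$ over $BG$, let $W(q)$ be the space of maps $BL\to W$ over $BG$.

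\begin{introthm}[tom Dieck splitting, Subsection~\ref{subsec:C}]\label{intro:C}
The geometric fixed points of $\bP\Sigma^\infty_+W$ have a natural filtration with associated graded
\[
\bigoplus_{[q\colon L\twoheadrightarrow G]\in\Qq}\big(W(q)_+\otimes\lambda_q^{-1}\big)_{h\Aut(q)} .
\]
The filtration splits rationally, naturally in $W$. It splits integrally if all homomorphisms in $\Qq$ have finite kernel. It does not split integrally for $\Qq=\Glo$, $G=1$, and $W=*$.
\end{introthm}

In particular, $\SQ$ is never zero. More precisely, imposing Wirthm\"uller isomorphisms for $\Qq$ forces no others, and every class that can occur is covered by Theorem~\ref{intro:A}:

\begin{introthm}[Classification, Subsection~\ref{subsec:D}]\label{intro:D}
Let $\Dd$ be presentable and representation stable. The homomorphisms $\alpha\colon K\to G$ for which the norm map of $K\to\alpha(K)$ is an equivalence in $\Dd$ form a deflation system $\Qq(\Dd)$. Conversely, $\Qq(\SQ)=\Qq$ for every deflation system $\Qq$.
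\end{introthm}

\subsection{Related work}
The definition of $\SQ$ and the outline of the proof of Theorem~\ref{intro:A} are modelled on the treatment of commutative monoids in \cite[Section~4]{CLL1}. The twisted norm maps go back to Klein \cite{Kle}, and we use them in the parametrized form of Cnossen \cite{Cno}. The proof of Theorem~\ref{intro:B} uses Costenoble--Waner duals \cite{MS} of orbispaces; for finite isotropy groups, a duality of this kind is due to Pardon \cite{Par}. One step of that proof is a form of the Adams isomorphism \cite{LMS}, which was approached through global spectra for finite groups in \cite{CLL2}. We do not consider classes of homomorphisms that omit some of the injections.

\section{Stability with respect to a deflation system}

In this section we recall what we need about global $\infty$-categories and global spectra, and we introduce $\Qq$-stability. All groups are compact Lie groups, subgroups are closed, and homomorphisms are continuous. Lie algebras are denoted by fraktur letters and carry the adjoint action. We write $\Hom$ for mapping spaces and $\map$ for mapping spectra.

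\subsection{A reminder on global \texorpdfstring{$\infty$}{infinity}-categories}
The $\infty$-category $\Glo$ has an object $BG$ for each group $G$, and $\Hom(BH,BG)$ is the homotopy orbit space of the conjugation action of $G$ on the space of homomorphisms $H\to G$. The injective homomorphisms form a wide subcategory $\Orb$. The objects of $\Bb=\PSh(\Glo)$ are the \emph{global spaces}. A map of global spaces is \emph{faithful} if it is right orthogonal to the surjective homomorphisms. We use the following standard facts; see \cite{Rez} and \cite[Section~2]{GM}.
\begin{enumerate}[(O1)]
\item Surjections and injections form a factorization system on $\Glo$. The pullback of a surjection $B\Gamma\to BG$ along $BG'\to BG$ is $B(\Gamma\times_GG')$.
\item The assignment $G/H\mapsto BH$ extends to a colimit-preserving embedding of $G$-spaces into $\Bb_{/BG}$. Its image consists of the faithful maps, and pullback corresponds to restriction of actions. Its right adjoint sends $W$ to the \emph{underlying $G$-space}, with $H$-fixed points $\Hom_{BG}(BH,W)$. Restriction preserves finite $G$-spaces \cite{Ill}.
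\item Left Kan extension identifies $\PSh(\Orb)$ with a subcategory of $\Bb$. Its objects are the \emph{orbispaces}, and its morphisms are the faithful maps between them. The presheaf corresponding to $P$ sends $BK$ to the space of faithful maps $BK\to P$, which we call the \emph{orbits} of $P$. If a composite $gf$ of maps between orbispaces is faithful, then so is $f$.
\end{enumerate}

A \emph{global $\infty$-category} is a functor $\Glo^\op\to\mathrm{Cat}_\infty$, which we extend by limits to $\Bb^\op$. An example is $\uSpc\colon B\mapsto\Bb_{/B}$. We freely use the theory of (co)limits, Kan extensions, and presentability from \cite{Mar,MW1,MW2}, summarized in \cite[Section~2]{CLL1}. The words \emph{continuous} and \emph{cocontinuous} always refer to all parametrized (co)limits. Working \emph{over $B$} means replacing $\Glo$ by $\Glo_{/B}$.

By \cite{MW2}, presentable global $\infty$-categories have a tensor product with unit $\uSpc$ and internal hom $\uFun^{\mathrm L}$. It is given by continuous functors,
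\begin{equation}\label{eq:tensor}
\Cc\otimes\Dd\simeq\uFun^{\mathrm{cont}}(\Cc^\op,\Dd),
\end{equation}
and the right adjoint of $\id\otimes F$ is postcomposition with the right adjoint of $F$.

Let $\Dd$ be presentable and let $f\colon X\to B$ be a map in $\Bb$. We regard $f_!$ and $f_*$ as functors $\Dd(X\times_B-)\to\Dd$ over $B$. For a second map $g\colon Y\to B$ there is an \emph{exchange map}
\[
\Ex_{f,g}\colon f_!\pr_{X*}\longrightarrow g_*\pr_{Y!}
\]
of functors on $\Dd(X\times_BY)$, adjoint to $g^*f_!\pr_{X*}\simeq\pr_{Y!}\pr_X^*\pr_{X*}\to\pr_{Y!}$. It is the comparison map both for $f_!$ preserving $Y$-indexed limits and for $g_*$ preserving $X$-indexed colimits. Exchange maps are compatible with composition and base change.

\subsection{A reminder on global spectra}
A presentable global $\infty$-category is \emph{representation stable} if it is pointed and $S^V\otimes-$ is invertible for every representation $V$. Let $\ul\Sp$ and $\Sgl$ denote the global $\infty$-categories of genuine $G$-spectra and of $G$-global spectra.

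\begin{theorem}[Brink--Lenz \cite{BL}]\label{thm:BL}
The global $\infty$-category $\Sgl$ is the free presentable representation stable global $\infty$-category on the generator $\bS$. It is an idempotent algebra, and its modules are the presentable representation stable global $\infty$-categories.\qed
\end{theorem}

The universal property of $\ul\Sp$, also proved in \cite{BL}, gives a symmetric monoidal functor $\ul\Sp\to\Sgl$ that preserves fiberwise colimits and commutes with $f_!$ for faithful $f$.

The $\infty$-category $\Sgl(BG)$ is the localization of orthogonal $G$-spectra at the maps that induce isomorphisms on $\pi_*^K\alpha^*$ for all $\alpha\colon K\to G$; see \cite{Sch2} and \cite[Section~7]{BL}. In it, $\bS$ corepresents $\pi_*^G$, and $\pi_*^G\Sigma^\infty_+W$ is the equivariant stable homotopy of the underlying $G$-space of $W$. We use these properties in the following form.
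\begin{enumerate}[(S1)]
\item The objects $\alpha_!\bS$ for $\alpha\colon K\to G$ are compact generators of $\Sgl(BG)$.
\item The functor $\Sp_G\to\Sgl(BG)$ is fully faithful, and we suppress it from the notation. Its right adjoint $u_G$ preserves colimits and sends $\Sigma^\infty_+W$ to the suspension spectrum of the underlying $G$-space of $W$.
\end{enumerate}
By (O1), (O2), and (S1), restriction preserves compact objects. Hence every $\alpha_*\colon\Sgl(BK)\to\Sgl(BG)$ preserves ordinary colimits.

\begin{proposition}[Wirthm\"uller isomorphism]\label{prop:W}
Let $\Dd$ be presentable and representation stable, and let $i\colon H\to G$ be injective. Then $i_*\simeq i_!(S^{\mathfrak h-\mathfrak g}\otimes-)$ as functors over $BG$. In particular, $i_!$ is continuous and $i_*$ is cocontinuous. Every cocontinuous functor between such global $\infty$-categories commutes with $i_*$.
\end{proposition}

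\begin{proof}
Let $\Delta$ be the diagonal of $i$. Costenoble--Waner duality for $G/H$ (\cite[Chapter~18]{MS}, \cite[Section~4.2]{Cno}) provides maps $\bS\to i_!S^{\mathfrak h-\mathfrak g}$ and $\pr_1^*S^{\mathfrak h-\mathfrak g}\to\Delta_!\bS$ in $\ul\Sp$ that satisfy two triangle identities. These identities only involve tensor products, restrictions, and left adjoints along faithful maps, so they persist in $\Sgl$. Tensoring with the two maps gives transformations $X\to i_!(S^{\mathfrak h-\mathfrak g}\otimes i^*X)$ and
\[
i^*i_!(S^{\mathfrak h-\mathfrak g}\otimes Y)\simeq\pr_{2!}\pr_1^*(S^{\mathfrak h-\mathfrak g}\otimes Y)\to\pr_{2!}(\Delta_!\bS\otimes\pr_1^*Y)\simeq Y .
\]
They are the unit and counit of an adjunction over $BG$ that is natural in the $\Sgl$-module $\Dd$. By idempotence, all cocontinuous functors between modules are module maps.
\end{proof}

By \emph{finite equivariant limits} we mean fiberwise finite limits together with limits indexed by finite $G$-spaces, for all $G$. A functor preserving them is \emph{equivariantly left exact}. By induction over cells, it is equivalent to be fiberwise left exact and to commute with $i_*$ for all injections $i$. There are dual notions for colimits. We call a global $\infty$-category \emph{finitely representation stable} if it is fiberwise stable, has finite equivariant limits and colimits, and all $S^V\otimes-$ are invertible. This condition is self-dual.

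\begin{lemma}\label{lem:finite}
Let $\Cc$ and $\Cc'$ be finitely representation stable.
\begin{enumerate}[(1)]
\item Assume $\Cc$ is small. Let $\Ee\subset\uFun(\Cc,\uSpc)$ be an accessible Bousfield localization that consists of equivariantly left exact functors and is closed under precomposition with all $S^{\pm V}\otimes-$. Then $\Ee$ is representation stable.
\item A functor $\Cc\to\Cc'$ is equivariantly left exact if and only if it is equivariantly right exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terminal functor is corepresented by $0$, so it is also initial in $\Ee$. The right adjoint $\Omega^V$ of $S^V\otimes-$ on $\Ee$ is a finite equivariant limit. It is therefore computed pointwise, and $\Omega^VF\simeq F\circ\Omega^V$ naturally in $F\in\Ee$. Hence it is invertible.

(2) Passing to small subcategories and to opposites, it suffices to show that an equivariantly right exact functor $F$ between small $\Cc$ and $\Cc'$ commutes with $i_*$. Let $\widehat\Cc$ consist of the equivariantly left exact functors $\Cc^\op\to\uSpc$. It is representation stable by (1). The Yoneda embedding $\Cc\to\widehat\Cc$ preserves limits, and it is the universal equivariantly right exact functor to a presentable global $\infty$-category. So $F$ extends to a cocontinuous functor $\widehat\Cc\to\widehat{\Cc'}$, and Proposition~\ref{prop:W} applies.
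\end{proof}

\subsection{Deflation systems and norm maps}

\begin{definition}
A \emph{deflation system} is a class $\Qq$ of homomorphisms that contains all injections, is closed under composition, and contains with $\Gamma\to G$ also the projection $\Gamma\times_GG'\to G'$ for every $G'\to G$.
\end{definition}

\begin{lemma}\label{lem:Q}
Let $\Qq$ be a deflation system.
\begin{enumerate}[(1)]
\item If a composite $L\to\Gamma\to G$ lies in $\Qq$, then so does $L\to\Gamma$.
\item The pullback in $\Bb$ of a map $BK\to BG$ in $\Qq$ along any $BG'\to BG$ is a finite orbispace, built from orbits whose maps to $BG'$ lie in $\Qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), factor the map as $L\hookrightarrow L\times_G\Gamma\to\Gamma$. For (2), let $H$ be the image of $K$; the surjection $K\to H$ lies in $\Qq$ by (1). The pullback of $BH$ is a finite $G'$-space by (O2). Over each of its orbits $BH'$, the pullback of $BK$ is $B(K\times_HH')$ by (O1).
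\end{proof}

\begin{construction}\label{con:norm}
Let $\Dd$ be presentable and representation stable. Let $q\colon B\Gamma\to BG$ be surjective with kernel $N$, and let $\Delta\colon B\Gamma\to B(\Gamma\times_G\Gamma)$ be its diagonal. We put $\Sigma_q=\pr_{1*}\Delta_!$. Proposition~\ref{prop:W} gives $\Delta_!\simeq\Delta_*(S^{\mathfrak n}\otimes-)$, so $\Sigma_q\simeq S^{\mathfrak n}\otimes-$ is invertible. The \emph{norm map} is the transformation
\[
\Nm_q=\Ex_{q,q}\Delta_!\colon q_!\Sigma_q\longrightarrow q_*\pr_{2!}\Delta_!\simeq q_*
\]
of functors over $BG$. By adjunction and base change, maps $q_!Y'\to q_*Y$ correspond to maps $\pr_1^*Y'\to\pr_2^*Y$. The norm map corresponds to the composite of counits
\[
\kappa\colon\pr_1^*\Sigma_qY\longrightarrow\Delta_!Y\simeq\Delta_!\Delta^*\pr_2^*Y\longrightarrow\pr_2^*Y .
\]
\end{construction}

\begin{lemma}\label{lem:ambi}
The following are equivalent: $\Nm_q$ is an equivalence; $q_!$ is continuous; $q_*$ is cocontinuous.
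\end{lemma}

\begin{proof}
The first condition implies the other two because $\Sigma_q$ is invertible. Each of those implies that $\Ex_{q,q}$ is an equivalence.
\end{proof}

\begin{definition}
A presentable global $\infty$-category is \emph{$\Qq$-stable} if it is representation stable and $\Nm_q$ is an equivalence for every surjection $q$ in $\Qq$.
\end{definition}

By Proposition~\ref{prop:W}, it is equivalent to ask for representation stability and for $\alpha_*$ to be cocontinuous for all $\alpha$ in $\Qq$.

\section{The universal property of global spectra with deflations}

From now on we fix a deflation system $\Qq$. In this section we define $\SQ$ and prove Theorem~\ref{intro:A}.

\subsection{Linear functors}
Let $\Vv(BG)\subset\Sgl(BG)$ be the thick subcategory generated by the $\alpha_!\bS$ with $\alpha$ in $\Qq$. By Lemma~\ref{lem:Q}, these form a small global subcategory $\Vv$. It contains the compact $G$-spectra and is closed under $\alpha_!$ for $\alpha$ in $\Qq$. By the projection formula it is then closed under tensor products. So Proposition~\ref{prop:W} shows that $\Vv$ is finitely representation stable, and it is closed under the functors $\Sigma_q^{\pm1}$.

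Call a functor out of $\Vv$ \emph{$\Qq$-right exact} if it is fiberwise right exact and commutes with $\alpha_!$ for all $\alpha$ in $\Qq$.

\begin{proposition}\label{prop:rex}
For presentable $\Dd$, restriction identifies $\uFun^{\mathrm L}(\Sgl,\Dd)$ with the global $\infty$-category of $\Qq$-right exact functors $\Vv\to\Dd$.
\end{proposition}

\begin{proof}
Let $\widetilde\Vv$ consist of those presheaves on $\Vv$ that send the colimits in question to limits. The Yoneda embedding $y\colon\Vv\to\widetilde\Vv$ is the universal $\Qq$-right exact functor to a presentable global $\infty$-category. So the inclusion of $\Vv$ extends to a cocontinuous $v\colon\widetilde\Vv\to\Sgl$, and we must show that $v$ is an equivalence.

By Lemma~\ref{lem:finite}(1) and Theorem~\ref{thm:BL}, there is a cocontinuous $w\colon\Sgl\to\widetilde\Vv$ with $w\bS\simeq y\bS$, and $vw\simeq\id$. For $\alpha$ in $\Qq$ we have $w\alpha_!\bS\simeq y\alpha_!\bS$. As the image of $y$ is fiberwise thick, $w$ maps $\Vv$ into it. On this image $v$ is inverse to $y$, so $w|_\Vv\simeq y$. Hence $wvy\simeq y$, and therefore $wv\simeq\id$.
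\end{proof}

\begin{definition}\label{def:linear}
Let $\Cc$ be presentable and let $F\colon\Vv\to\Cc$ be a functor. For a surjection $q$ in $\Qq$, the \emph{Segal map}
\[
\sigma_q\colon F(q_!\Sigma_qY)\longrightarrow q_*F(Y)
\]
is adjoint to $F(\epsilon)$, where $\epsilon\colon q^*q_!\Sigma_qY\to Y$ is adjoint to the norm map of $\Sgl$. We call $F$ \emph{linear} if it is equivariantly left exact and all its Segal maps are equivalences.
\end{definition}

These conditions are stable under base change and under postcomposition with continuous functors. As in \cite[Section~4.6]{CLL1}, the linear functors therefore form a global subcategory $\uFun^\lin(\Vv,\Cc)\subset\uFun(\Vv,\Cc)$ that is closed under limits.

\begin{definition}
The global $\infty$-category of \emph{global spectra with $\Qq$-deflations} is
\[
\SQ=\uFun^\lin(\Vv,\uSpc).
\]
\end{definition}

By the Yoneda lemma, this is the Bousfield localization of $\uFun(\Vv,\uSpc)$ at a set of maps, so it is presentable. It is representation stable by Lemma~\ref{lem:finite}(1). Evaluation at $\bS$ has a left adjoint $\iota\colon\uSpc\to\SQ$. We denote $\iota(*)$ by $\bS$ again, and we write $\bP=-\otimes\bS\colon\Sgl\to\SQ$, so that $\iota\simeq\bP\Sigma^\infty_+$.

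\begin{remark}\label{rem:pointwise}
A functor $F\colon\Vv\to\uSpc$ over $B_0$ provides a space $F(B,X)$ for every representable $B\to B_0$ and every $X\in\Vv(B)$. By (O1), (O2), and induction over cells, $F$ is linear if and only if each $F(B,-)$ is left exact and the maps
\[
F(B,i_*Y)\to F(C,Y),\qquad F(B,q_!\Sigma_qY)\to F(C,Y)
\]
are equivalences for all injections $i\colon C\to B$ and all surjections $q\colon C\to B$ in $\Qq$. In particular, linear functors are closed under ordinary filtered colimits, so $\bS\in\SQ(BG)$ is compact.
\end{remark}

The Segal maps are related to the norm maps of the target as follows.

\begin{lemma}\label{lem:triangle}
Let $\Dd$ be presentable and representation stable, let $F\colon\Vv\to\Dd$ be equivariantly left exact, and let $q$ be a surjection in $\Qq$. Then $F\Sigma_q\simeq\Sigma_qF$, and $\Nm_qF$ is the composite
\[
q_!\Sigma_qF\simeq q_!F\Sigma_q\xrightarrow{\;\beta\;}Fq_!\Sigma_q\xrightarrow{\;\sigma_q\;}q_*F ,
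\]
where $\beta$ is the Beck--Chevalley map. These identifications are natural in $F$.
\end{lemma}

\begin{proof}
Consider the Beck--Chevalley maps
\[
F\pr_{1*}\Delta_!\longrightarrow\pr_{1*}F\Delta_!\longleftarrow\pr_{1*}\Delta_!F .
\]
The second is an equivalence by Lemma~\ref{lem:finite}(2). The first is one because $\Delta_!\simeq\Delta_*(S^{\mathfrak n}\otimes-)$, because $F$ commutes with $\Delta_*$, and because $\pr_1\Delta=\id$. Beck--Chevalley maps are compatible with counits, so the resulting equivalence identifies $F(\kappa)$ with the map $\kappa$ of $\Dd$. On the other hand, the map $\pr_1^*F\Sigma_q\to\pr_2^*F$ corresponding to $\sigma_q\beta$ is $F(\kappa)$ by the definitions of $\beta$ and $\sigma_q$.
\end{proof}

\subsection{Proof of Theorem \ref{intro:A}}
Applying \eqref{eq:tensor} twice and interchanging the variables, we get
\begin{equation}\label{eq:lin-tensor}
\Cc\otimes\SQ\simeq\uFun^\lin\big(\Vv,\uFun^{\mathrm{cont}}(\Cc^\op,\uSpc)\big)\simeq\uFun^\lin(\Vv,\Cc)
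\end{equation}
for presentable $\Cc$. Under this equivalence, the right adjoint of $\id\otimes\iota$ is $\ev_\bS$.

\begin{proposition}\label{prop:ev}
If $\Dd$ is $\Qq$-stable, then $\ev_\bS\colon\uFun^\lin(\Vv,\Dd)\to\Dd$ is an equivalence, with inverse $d\mapsto-\otimes d$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:finite}(2) and~\ref{lem:triangle}, a functor $\Vv\to\Dd$ is linear if and only if it is $\Qq$-right exact. Now apply Proposition~\ref{prop:rex} and Theorem~\ref{thm:BL}.
\end{proof}

\begin{proposition}\label{prop:stable}
For every presentable $\Cc$, the tensor product $\Cc\otimes\SQ$ is $\Qq$-stable.
\end{proposition}

\begin{proof}
Since $\SQ$ is representation stable, we may replace $\Cc$ by $\Dd=\Cc\otimes\Sgl$. The subcategory $\Ll=\uFun^\lin(\Vv,\Dd)$ of $\uFun(\Vv,\Dd)$ is closed under limits and under $S^{\pm V}\otimes-$. By Proposition~\ref{prop:W} it is also closed under $i_!$ for injective $i$. So for a surjection $q$ in $\Qq$, the functors $\Sigma_q$ and $q_*$ and the map $\kappa$ are computed pointwise in $\Ll$. The same then holds for the continuous functor $T=q_*\Sigma_q^{-1}$ and for the map $\nu\colon\id\to q^*T$ adjoint to $\Nm_q\Sigma_q^{-1}\colon q_!\to T$.

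We define $\mu\colon Tq^*\to\id_\Ll$, over the target of $q$, as the composite
\[
(Tq^*F)(X)\simeq q_*F(\Sigma_q^{-1}q^*X)\xrightarrow{\;\sigma_q^{-1}\;}F(q_!q^*X)\longrightarrow F(X),
\]
where the last map is induced by the counit of $q_!\dashv q^*$. Let $\eta$ be the unit of this adjunction. By Lemma~\ref{lem:triangle}, the value of $\nu_{q^*F}$ at $X$ is
\[
F(q^*X)\xrightarrow{\;F\eta\;}F(q^*q_!q^*X)\xrightarrow{\;q^*\sigma_q\;}q^*q_*F(\Sigma_q^{-1}q^*X).
\]
The triangle identity thus gives $q^*\mu\circ\nu q^*\simeq\id$. It follows that the composite
\[
q_!\xrightarrow{\;\Nm_q\Sigma_q^{-1}\;}T\xrightarrow{\;T\eta\;}Tq^*q_!\xrightarrow{\;\mu\;}q_!
\]
of functors to $\Ll$ is adjoint to $\eta$, hence is the identity. So $q_!$ is a retract of a continuous functor. It is therefore continuous, and Lemma~\ref{lem:ambi} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:A}
The functor $\iota$ exhibits $\SQ$ as an idempotent algebra whose modules are precisely the presentable $\Qq$-stable global $\infty$-categories. For every such $\Dd$, evaluation at $\bS$ is an equivalence $\uFun^{\mathrm L}(\SQ,\Dd)\simeq\Dd$.
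\end{theorem}

\begin{proof}
By \eqref{eq:lin-tensor} and Proposition~\ref{prop:ev}, the functor $\id\otimes\iota\colon\Dd\to\Dd\otimes\SQ$ is an equivalence if $\Dd$ is $\Qq$-stable. Proposition~\ref{prop:stable} gives the converse, and shows that $\SQ$ itself is $\Qq$-stable. So $\SQ$ is idempotent with the stated modules, and $-\otimes\SQ$ is left adjoint to their inclusion \cite[Section~4.8.2]{HA}. For presentable $\Cc$, the spaces of left adjoint functors therefore satisfy
\[
\Hom\big(\Cc,\uFun^{\mathrm L}(\SQ,\Dd)\big)\simeq\Hom(\Cc\otimes\SQ,\Dd)\simeq\Hom(\Cc,\Dd).\qedhere
\]
\end{proof}

We record one consequence. By \eqref{eq:lin-tensor}, $\SQ\otimes\SQ$ consists of the functors $\Psi$ on $\Vv\times\Vv$ that are linear in each variable. Idempotence gives $\iota\otimes\id\simeq\id\otimes\iota$, and passing to right adjoints gives $\Psi(\bS,-)\simeq\Psi(-,\bS)$. For $\Psi(Z,X)=(Z\otimes F)(X)$ this yields a natural equivalence
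\begin{equation}\label{eq:values}
F(B,Z)\simeq\Hom_{\SQ(B)}(\bS,Z\otimes F)\qquad\text{for $F\in\SQ(B)$ and $Z\in\Vv(B)$.}
\end{equation}

\section{Free global spectra with deflations}

In this section we prove Theorem~\ref{intro:B}. We attach to every finite orbispace $A$ an object $D_A$ of $\Vv$, which becomes dual to $A$ in $\SQ$. We then show that the free linear functors are colimits of the functors corepresented by the $D_A$.

\subsection{Duals of orbispaces}
Let $B=BG$. A \emph{$\Qq$-orbispace} over $B$ is an orbispace with a map to $B$ whose restriction to each orbit lies in $\Qq$. Together with the faithful maps over $B$, these form a subcategory $\widehat J(B)\subset\Bb_{/B}$. By (O3) it is equivalent to $\PSh(\Oo_G)$, and the inclusion preserves colimits. Let $J(B)\subset\widehat J(B)$ be the closure of $\Oo_G$ under finite colimits. By Lemma~\ref{lem:Q}(2), both are stable under pullback, so we obtain global subcategories $J\subset\widehat J\subset\uSpc$.

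\begin{construction}\label{con:dual}
Let $f\colon A\to R$ be a map in $\widehat J(B)$ with $A\in J(B)$. Write $a$ and $r$ for the maps to $B$, and put $\gamma=(f,\id)\colon A\to R\times_BA$. We define
\[
\omega(f)=\pr_{R*}\gamma_!\bS\in\Sgl(R),\qquad D(f)=r_!\omega(f)\in\Sgl(B).
\]
The exchange map $D(f)\to a_*\pr_{A!}\gamma_!\bS\simeq a_*\bS$ is adjoint to a \emph{pairing} $a^*D(f)\to\bS$. For $g\colon A'\to A$, restriction of limits gives a map $\omega(f)\to\omega(fg)$. For $h\colon R\to R'$, the exchange map gives $h_!\omega(f)\to\omega(hf)$.

To make this coherent, let $I\subset\Tw(\widehat J)$ be the full global subcategory of twisted arrows with source in $J$; its morphisms have the form $f\to hfg$. Let $\widehat J_\bullet\to\widehat J$ be the left fibration classified by the inclusion into $\uSpc$. Pulling it and its opposite back to $I$ gives a left fibration $t\colon I_t\to I$ with fiber $R$ over $f$, and a right fibration $s\colon I_s\to I$ with fiber $A$. Since $\widehat J_\bullet\to\widehat J$ is a left fibration, $I_s$ is the preimage of $I$ in $\Tw(\widehat J_\bullet)$. Taking targets thus defines a functor $I_s\to I_t$ over $I$, given on fibers by $f$. Its graph $\gamma\colon I_s\to I_t\times_II_s$ is a section of a left fibration, hence a left fibration.

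Left Kan extensions along left fibrations and right Kan extensions along right fibrations commute with base change, so they are computed fiberwise. Hence $\pr_{I_t*}\gamma_!\bS$ encodes the objects $\omega(f)$ together with the above maps, $t_!\pr_{I_t*}\gamma_!\bS$ is a global functor $D\colon I\to\Sgl$, and the exchange map gives a pairing $s^*D\to\bS$. The size of $I$ is harmless, since all fibers are small.
\end{construction}

\begin{lemma}\label{lem:dual}
Let $f\colon A\to R$ be as above.
\begin{enumerate}[(1)]
\item For every $h\colon R\to R'$ in $\widehat J(B)$, the map $h_!\omega(f)\to\omega(hf)$ is an equivalence.
\item For fixed $R$, the functor $\omega$ sends finite colimits in $A$ to limits.
\item Let $i\colon B'\to B$ be injective and let $A\in J(B')$. Write $i_!A$ for $A$ regarded over $B$, and $\eta\colon A\to i^*i_!A$ for the unit. Then the map $D(\id_{i_!A})\to i_*D(\eta)$ adjoint to restriction along $\eta$ is an equivalence.
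\item Let $BK\to BG$ lie in $\Qq$. Then $\omega(P\to BK)\simeq(\Sigma^\infty_+P)^\vee\otimes S^{\mathfrak k-\mathfrak g}$, naturally in the finite $K$-space $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must show that $A$-indexed limits in $\Sgl$ commute with $h_!$. After base change, $R'$ is representable, so that $h$ is an ordinary colimit of injections $i$ by (O2). The limit over a finite orbispace is a finite limit of functors $\alpha_*$, so it preserves ordinary colimits. It commutes with each $i_!$ by Proposition~\ref{prop:W}.

(2) The map $\gamma$ is the pullback of the diagonal $\Delta$ of $R$ along $\id\times f$. Base change thus gives
\begin{equation}\label{eq:CW}
\omega(f)\simeq\pr_{1*}\ul\Hom(\pr_2^*f_!\bS,\Delta_!\bS),
\end{equation}
where the internal hom is formed in $\Sgl(R\times_BR)$. This sends colimits in $A$ to limits.

(3) Put $R=i_!A$ and let $i_R\colon i^*R\to R$ be the projection. We have $R\times_BA=i^*R\times_{B'}A$, and hence
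\begin{equation}\label{eq:ind}
\omega(\id_R)\simeq i_{R*}\omega(\eta).
\end{equation}
Under this equivalence, restriction along $\eta$ is the counit of $i_R^*\dashv i_{R*}$. So the map in question is $\Ex_{r,i}$, which is an equivalence by Proposition~\ref{prop:W}.

(4) Factor the map as a surjection $q\colon BK\to BH$ with kernel $N$, followed by an injection $i$. Over $BH$ we have $\omega(\id_{BK})=\Sigma_q\bS\simeq S^{\mathfrak n}$. Over $BG$, part (1), \eqref{eq:ind}, and Proposition~\ref{prop:W} then give
\[
\omega(\id_{BK})\simeq i_{R!}(S^{\mathfrak h-\mathfrak g}\otimes\eta_!S^{\mathfrak n})\simeq S^{\mathfrak k-\mathfrak g},
\]
since $i_R\eta=\id$. Finally, $\Sigma^\infty_+P$ is dualizable, say with dual $M$. The internal hom in \eqref{eq:CW} is then $\pr_2^*M\otimes\Delta_!\bS\simeq\pr_1^*M\otimes\Delta_!\bS$, and $\pr_{1*}$ commutes with tensoring by the dualizable object $M$.
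\end{proof}

The source functor $I\to J^\op$ is levelwise a cocartesian fibration whose fibers have initial objects, hence a localization. By (1), the functor $D$ and its pairing descend to a global functor $A\mapsto D_A$ on $J^\op$. By (2) and (4) it takes values in $\Vv$.

\begin{lemma}\label{lem:FD}
Let $F\colon\Vv\to\uSpc$ be linear. Then the map $F(D_A)\to F(\bS)^A$ induced by the pairing is an equivalence for every $A$ in $J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}(2) and (3) and equivariant left exactness of $F$, both sides send finite colimits in $A$ to limits and $i_!$ to $i_*$. So we may assume that $A\to B$ is a surjection $q$ in $\Qq$. Then $D_A=q_!\Sigma_q\bS$, and the map is $\sigma_q$.
\end{proof}

\subsection{The homology of an orbispace}
Let $R\in\widehat J(B)$ and $M\in\Sgl(R)$. For $P\to R$ in $\widehat J(B)$ we define
\[
H_R(P;M)=\colim_{A\in J(B)_{/P}}\map\big(\omega(A\to R),M\big).
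\]
The colimit is filtered, and by Lemma~\ref{lem:dual}(2) the functor $H_R(-;M)$ preserves colimits. If $M$ is pulled back from $X\in\Sgl(B)$, this is $\colim_A\map(D_A,X)$; it does not depend on $R$, and we denote it by $H(P;X)$. For an orbit $k\colon BK\to R$ and any $K$-space $P$, Lemma~\ref{lem:dual}(1) and (4) give a natural equivalence
\begin{equation}\label{eq:orbit}
H_R(P;M)\simeq\big(S^{\mathfrak g-\mathfrak k}\otimes P_+\otimes u_Kk^*M\big)^K .
\end{equation}
In particular, $H_R(P;-)$ inverts every map that becomes an equivalence of $K$-spectra on all orbits $BK$ of $P$.

\begin{lemma}[Adams isomorphism]\label{lem:Adams}
Let $q\colon\Gamma\to K$ be surjective with kernel $N$. Let $E$ be the universal $\Gamma$-space for the family of subgroups that meet $N$ trivially. For $Y\in\Sgl(B\Gamma)$, the maps
\[
u_Kq_!\Sigma_qY\longleftarrow u_Kq_!\Sigma_q(E_+\otimes Y)\xrightarrow{\;\Nm_q\;}u_Kq_*(E_+\otimes Y)
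\]
are equivalences.
\end{lemma}

\begin{proof}
All functors involved preserve ordinary colimits. For the left map we may thus assume $\Sigma_qY=\Sigma^\infty_+W$. By (S2), we must show that $E\times_{B\Gamma}W\to W$ is an equivalence of underlying $K$-spaces. This holds because every lift to $\Gamma$ of a subgroup inclusion $H\subset K$ has image meeting $N$ trivially.

For the right map it suffices to show that $\Nm_q$ is an equivalence on $i_!Y'$ whenever $i\colon H\to\Gamma$ is such that $qi$ is injective. The object $\Delta_!i_!Y'$ lies in the image of $(i\times\id)_!$. So consider the exchange maps
\[
q_!i_!\pr_{BH*}\longrightarrow q_!\pr_{1*}(i\times\id)_!\xrightarrow{\;\Ex_{q,q}\;}q_*\pr_{2!}(i\times\id)_! .
\]
The first one is an equivalence since $i_!$ is continuous, and the composite is one since $(qi)_!$ is continuous. Hence so is the second.
\end{proof}

For a global space $W$ over $B=BG$, let $R(W)\in\widehat J(B)$ be the restriction of $W$ to $\Oo_G$. It is the terminal $\Qq$-orbispace with a map to $W$ over $B$. The next result is the key step.

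\begin{proposition}\label{prop:key}
Let $q\colon C\to B$ be a surjection in $\Qq$, let $W\in\Bb_{/B}$, and let $Y\in\Sgl(C)$. Put $R=R(W)$, $R'=q^*R$, and $Z=R(q^*W)$. Then the composite
\[
H(R;q_!\Sigma_qY)\xrightarrow{\;\Nm_q\;}H(R;q_*Y)\simeq H(R';Y)\longrightarrow H(Z;Y)
\]
is an equivalence.
\end{proposition}

\begin{proof}
Let $p\colon R'\to R$ be the projection. Since $\omega$ commutes with base change, we have $H_R(R;p_*M)\simeq H_{R'}(R';M)$ naturally in $M\in\Sgl(R')$; the equivalence in the statement is a special case. The map $R'\to Z$ comes from the terminality of $Z$.

As $q$ lies in $\Qq$, we may regard $Z$ as a $\Qq$-orbispace over $B$. This gives a faithful map $Z\to R$, and hence a map $j\colon Z\to R'$ over $C$, which is faithful by (O3). By terminality, $Z\to R'\to Z$ is the identity. A map $BL\to C$ lies in $\Qq$ if and only if its composite with $q$ does, by Lemma~\ref{lem:Q}(1). So an orbit of $Z$ is the same as an orbit of $R$ together with a lift to $C$. In other words, $j$ identifies $Z$ with the subpresheaf of those orbits of $R'$ whose composite with $p$ is still faithful.

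Let $M$ be the pullback of $Y$ to $R'$, and put $M_Z=j_!j^*M$. The counit $M_Z\to M$, the norm map at $R$, and $j$ give a commutative diagram
\[
\begin{tikzcd}
H_R(R;p_!\Sigma_qM_Z)\arrow[r,"(b)"]\arrow[d,"(a)"']&H_{R'}(R';M_Z)\arrow[d]&H_{R'}(Z;M_Z)\arrow[l,"(c)"']\arrow[d,"(d)"]\\
H_R(R;p_!\Sigma_qM)\arrow[r]&H_{R'}(R';M)&H_{R'}(Z;M).\arrow[l]
\end{tikzcd}
\]
The lower right horizontal map is a section of $H(R';Y)\to H(Z;Y)$. It thus suffices to show that the four labelled maps are equivalences.

Over an orbit $BK$ of $R$, the map $p$ is a surjection $B\Gamma\to BK$, and $Z$ pulls back to the $\Gamma$-space $E$ of Lemma~\ref{lem:Adams}. So that lemma and \eqref{eq:orbit} show that (a) and (b) are equivalences. The map (d) is one because $M_Z\to M$ is an equivalence on every orbit of $Z$.

For (c), we show that $H_{R'}(Z\times_{R'}P;M_Z)\to H_{R'}(P;M_Z)$ is an equivalence for every $P\to R'$. Both sides preserve colimits in $P$, so let $P=BL$ be an orbit. Then $E'=Z\times_{R'}BL$ is an $L$-space whose fixed point spaces are empty or contractible, and $M_Z$ restricts to $E'_+\otimes M$ on $BL$. By \eqref{eq:orbit}, our map is induced by the equivalence $E'\times E'\to E'$.
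\end{proof}

\subsection{Proof of Theorem \ref{intro:B}}
Fix a representable $B_0$ and $W\in\Bb_{/B_0}$, and work over $B_0$. Let $J^W\to J$ be the right fibration whose objects at $B$ are the $A\in J(B)$ with a map to $W$ over $B_0$. We form the parametrized colimit
\[
F_W=\colim_{A\in J^W}\ul\Hom_\Vv(D_A,-)\in\uFun(\Vv,\uSpc)(B_0)
\]
of corepresented functors. Colimits in $\uSpc$ are computed levelwise, and $J^W(B)$ is filtered, so
\begin{equation}\label{eq:FW}
F_W(B,X)\simeq\colim_{A\in J^W(B)}\Hom(D_A,X)\simeq\Omega^\infty H\big(R(W\times_{B_0}B);X\big).
\end{equation}

\begin{proposition}\label{prop:free}
The functor $F_W$ is linear, and $F_W\simeq\bP\Sigma^\infty_+W$ naturally in $W$.
\end{proposition}

\begin{proof}
We check the conditions of Remark~\ref{rem:pointwise}. Left exactness is clear from \eqref{eq:FW}. For an injection $i\colon C\to B$, the map $F_W(B,i_*Y)\to F_W(C,Y)$ is the map on colimits induced by $i^*\colon J^W(B)\to J^W(C)$. This functor is cofinal because it has the left adjoint $i_!$; note that the unit and counit are faithful. The Segal maps are equivalences by Proposition~\ref{prop:key}.

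Now let $F$ be linear. The Yoneda lemma and Lemma~\ref{lem:FD} give
\[
\Hom(F_W,F)\simeq\Hom_{B_0}\Big(\colim_{A\in J^W}A,\ F(\bS)\Big).
\]
Sections of an orbispace over $B$ are faithful by (O3), so the functor $A\mapsto\Hom_B(B,A)$ on $J(B)$ is corepresented by $B$. Its colimit over the right fibration $J^W(B)$ is therefore the fiber over $B$, which is $\Hom_{B_0}(B,W)$. Thus $\colim_{J^W}A\simeq W$, and $F_W$ has the universal property of $\iota W$.
\end{proof}

Combining this with \eqref{eq:values} and \eqref{eq:FW}, we obtain
\begin{equation}\label{eq:main}
\map\big(\bS,\bP(Z\otimes\Sigma^\infty_+W)\big)\simeq H(R(W);Z),
\end{equation}
naturally in $W\in\Bb_{/BG}$ and $Z\in\Vv(BG)$. Here we used that exact functors to spectra are determined by their infinite loop spaces. Both sides preserve colimits in $Z$, so \eqref{eq:main} extends to the localizing subcategory $\mathrm{Ind}\,\Vv(BG)\subset\Sgl(BG)$.

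\begin{theorem}\label{thm:B}
The objects $\bP\alpha_!\bS$ for $\alpha\colon K\to G$ are compact generators of $\SQ(BG)$. Naturally in $X\in\Sgl(BG)$, we have
\[
\map(\bS,\bP X)\simeq H(R(BG);X)\simeq\colim_{(\alpha\colon K\to G)\in\Oo_G}\big(S^{\mathfrak g-\mathfrak k}\otimes u_K\alpha^*X\big)^K .
\]
\end{theorem}

\begin{proof}
The object $\bP\alpha_!\bS$ corepresents $F\mapsto F(BK,\bS)$, so it is compact. Suppose that $F$ vanishes on all shifts of $\bS$ at all levels. By Remark~\ref{rem:pointwise} it then vanishes on the shifts of the $i_*\bS$, and hence on all compact equivariant spectra $Y$. By the same remark it vanishes on all $i_*q_!\Sigma_qY$, and hence on all of $\Vv$. This proves the first claim.

The second equivalence follows from \eqref{eq:orbit}, because $R=R(BG)$ is the terminal presheaf on $\Oo_G$. For the first, let $cX\to X$ be the colocalization onto $\mathrm{Ind}\,\Vv(BG)$, which preserves colimits. By \eqref{eq:main} we have natural maps
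\[
H(R;X)\longleftarrow H(R;cX)\simeq\map(\bS,\bP cX)\longrightarrow\map(\bS,\bP X).
\]
The left one is an equivalence since the $D_A$ lie in $\Vv$. For the right one we may assume $X=\Sigma^\infty_+W$. Restrict $W$ to the full subcategory of $\Glo_{/BG}$ on the maps in $\Qq$, and let $W'\to W$ be the left Kan extension of this restriction. For $\alpha\colon K\to G$ in $\Qq$, the map $\alpha^*W'\to\alpha^*W$ is an equivalence of underlying $K$-spaces. So $cX\simeq\Sigma^\infty_+W'$ by (S2). Since $R(W')\simeq R(W)$, the claim follows from \eqref{eq:main}.
\end{proof}

\section{The tom Dieck splitting}

In this section we filter the colimit of Theorem~\ref{thm:B} by isotropy and deduce Theorems~\ref{intro:C} and~\ref{intro:D}. We write $E\mathcal P_G$ for the universal space of the family of proper subgroups of $G$, and $\EP_G$ for its unreduced suspension. The \emph{geometric fixed points} of an object $X$ of $\Sp_G$ or $\SQ(BG)$ are $\Phi^GX=\map(\bS,\EP_G\otimes X)$. By \eqref{eq:main},
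\[
\Phi^G\bP\Sigma^\infty_+W\simeq H(R(W);\EP_G).
\]
We fix $G$ and abbreviate $H(P)=H(P;\EP_G)$.

\subsection{The isotropy filtration}
An injection that is not an isomorphism increases the dimension, or else preserves it and increases the number of components. So we can well-order the isomorphism classes of objects of $\Oo_G$ in such a way that non-invertible morphisms are strictly increasing. For a presheaf $P$ on $\Oo_G$, let $P_{<x}\subset P_{\le x}\subset P$ be the subpresheaves supported on the indicated classes. Let $\partial x\subset x$ be the subpresheaf of non-invertible maps; for $x=(BL\to BG)$ this is the $L$-space $E\mathcal P_L$. Evaluating at each object shows that
\[
\begin{tikzcd}
(P(x)\times\partial x)_{h\Aut(x)}\arrow[r]\arrow[d]&P_{<x}\arrow[d]\\
(P(x)\times x)_{h\Aut(x)}\arrow[r]&P_{\le x}
\end{tikzcd}
\]
is a pushout. Hence the $H(P_{\le x})$ filter $H(P)$, with graded pieces $(P(x)_+\otimes\overline H(x))_{h\Aut(x)}$, where $\overline H(x)$ is the cofiber of $H(\partial x)\to H(x)$.

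Let $\omega_x=\omega(\id_{BL})$, let $\lambda_x=\Phi^L\omega_x$, and let $M$ be the restriction of $\EP_G$ to $L$. By \eqref{eq:orbit}, changing coefficients along $M\to\EP_L\otimes M$ kills the homology of $\partial x$ and induces an equivalence
\[
\overline H(x)\iso\map(\omega_x,\EP_L\otimes M)\simeq\map(\lambda_x,\Phi^LM).
\]
It is $\Aut(x)$-equivariant, since the change of coefficients is. So $\overline H(x)=0$ unless $x$ is a surjection $q$, say with kernel $N$. In that case $\overline H(q)\simeq\lambda_q^{-1}$, and $\lambda_q\simeq\Phi^LS^{\mathfrak n}$ is a sphere of dimension $\dim(N\cap Z(L))$.

For $P=R(W)$ this is the filtration of Theorem~\ref{intro:C}. If all the maps $H(q)\to\overline H(q)$ have $\Aut(q)$-equivariant sections, then the pushout above and transfinite induction split the filtration, naturally in $P$. The same applies after rationalization.

\subsection{Proof of Theorem \ref{intro:C}}\label{subsec:C}
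Fix a surjection $q\colon L\to G$ with kernel $N$, and let $L$ act on $N$ by conjugation.

\begin{lemma}\label{lem:idempotent}
There is a unique idempotent $e\in\pi_0^L(\bS)\otimes\bQ$ such that $\Phi^{L'}e=1$ if $N^{L'}=N^L$, and $\Phi^{L'}e=0$ for all other subgroups $L'\subset L$.
\end{lemma}

\begin{proof}
By tom Dieck's description of the Burnside ring (\cite[Chapter~5]{tD}, \cite[Chapter~V]{LMS}), the degrees of geometric fixed points identify $\pi_0^L(\bS)\otimes\bQ$ with a ring of $\bQ$-valued functions on the subgroups of $L$. It consists of the conjugation invariant functions that are locally constant for the Hausdorff metric and that agree on $L'$ and $L''$ whenever $L'$ is normal in $L''$ with quotient a torus.

We have $N^{L'}\ne N^L$ if and only if $L'$ is subconjugate to one of the proper isotropy groups of the compact $L$-manifold $N$, of which there are finitely many up to conjugacy. Being subconjugate to a given subgroup is a closed condition by compactness, and an open one by the theorem of Montgomery and Zippin. So our function is locally constant.

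Now let $L''/L'$ be a torus. If $N^{L'}=N^L$, then clearly $N^{L''}=N^L$. Conversely, assume $N^{L''}=N^L$. Choose an $L$-invariant complement $\mathfrak m$ of $\mathfrak n$ in $\mathfrak l$. Then $N$ acts trivially on $\mathfrak m$, and also on $\mathfrak n^{L''}=\mathfrak n^L$. Hence it acts trivially on $\mathfrak l^{L''}$. An $L''$-invariant complement $V$ of $\mathfrak l'$ in $\mathfrak l''$ is a trivial representation, so $\exp V$ centralizes $N$. As $L''=L'\cdot\exp V$, we get $N^{L'}=N^{L''}$.
\end{proof}

\begin{lemma}\label{lem:section}
The map $H(q)\to\overline H(q)$ has an $\Aut(q)$-equivariant section after rationalization. If $N$ is finite, it has one integrally.
\end{lemma}

\begin{proof}
Write $\omega=\omega_q=\pr_{1*}\Delta_!\bS$ and $\lambda=\lambda_q$, and let $g\colon BL\to*$. All maps below are built naturally from $q$, and hence are $\Aut(q)$-equivariant.

Let $\delta$ be the diagonal of $\Delta$, with projections $p_1$ and $p_2$. As $\Delta_!$ is continuous, the exchange map gives an equivalence
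\[
\Delta_!\bS\simeq\Delta_!p_{2*}\delta_*\bS\iso\Delta_*p_{1!}\delta_*\bS .
\]
Applying $\pr_{1*}$ shows $\omega\simeq p_{1!}\delta_*\bS$, and so $\Delta_!\bS\simeq\Delta_*\omega$. If $N$ is finite, then $\delta$ is the inclusion of a summand, so $\delta_*\simeq\delta_!$ and $\omega\simeq\bS$. In this case the map $\bS\to\EP_G$ provides the section.

In general, $\Delta^*\Delta_!\bS\simeq\Sigma^\infty_+N$ by base change. The two counits give maps
\[
\omega\simeq\Delta^*\pr_1^*\pr_{1*}\Delta_*\omega\xrightarrow{\;s\;}\Delta^*\Delta_*\omega\simeq\Sigma^\infty_+N\xrightarrow{\;r\;}\omega
\]
with $rs\simeq\id$. The idempotent $e$ of Lemma~\ref{lem:idempotent} is fixed by all automorphisms of $q$, so it determines an equivariant product decomposition of the rational $L$-sphere. The counit $g^*(N^L)\to N$ becomes an equivalence on the $e$-part, as one checks on geometric fixed points. We can therefore define $b\colon\omega\to g^*\lambda_\bQ$ as the composite
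\[
\omega\xrightarrow{\;s\;}\Sigma^\infty_+N\to e(\Sigma^\infty_+N)_\bQ\simeq e\,g^*(\Sigma^\infty_+N^L)_\bQ\to g^*(\Sigma^\infty_+N^L)_\bQ\xrightarrow{\;g^*\Phi^Lr\;}g^*\lambda_\bQ .
\]
Since $\Phi^Le=1$ and $rs\simeq\id$, the map $\Phi^Lb$ is the rationalization map of $\lambda$. So
\[
\map(\lambda_\bQ,\bS_\bQ)\xrightarrow{\;b^*g^*\;}\map(\omega,\bS_\bQ)\longrightarrow\map(\omega,q^*\EP_G)_\bQ=H(q)_\bQ
\]
is the desired section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
It remains to show that the filtration does not split for $\Qq=\Glo$, $G=1$, and $W=*$. Let $R=R(*)$, let $x=B\mathrm{SO}(2)$, and let $\sigma$ be the adjoint representation of $\mathrm O(2)$, so that $S(\sigma)=\mathrm O(2)/\mathrm{SO}(2)$. By \eqref{eq:orbit}, the map $H(x)\to H(B\mathrm O(2))$ is
\[
\map_{\mathrm O(2)}(S^\sigma,S(\sigma)_+)\longrightarrow\map_{\mathrm O(2)}(S^\sigma,\bS).
\]
The connecting map $S^\sigma\to\Sigma S(\sigma)_+$ thus defines a class $\xi\in\pi_{-1}H(x)$ that vanishes in $H(B\mathrm O(2))$, and hence in $H(R)$.

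On the other hand, $\overline H(x)\simeq\map_{C_2}(S^\sigma,C_{2+})$, again by \eqref{eq:orbit}. The image of $\xi$ generates its $\pi_{-1}$, which is $\mathbb Z[C_2]/(1+t)\cong\mathbb Z$ for $t$ the generator of $C_2$. A generator of $\mathbb Z$ is non-zero in the coinvariants for any group action. So $\xi$ is non-zero in the graded piece $\overline H(x)_{h\Aut(x)}$, and hence in $H(R_{\le x})$. Therefore $H(R_{\le x})\to H(R)$ is not injective on $\pi_{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{intro:D}}\label{subsec:D}
Let $\Dd$ be presentable and representation stable. The maps $\alpha$ for which $\alpha_*$ is cocontinuous contain the injections and are closed under composition. The surjections among them are closed under base change. They are then also closed under restriction to subgroups: for $q\colon\Gamma\to G$ and $H\subset\Gamma$, the surjection $H\to q(H)$ is an injection followed by a base change of $q$. By Lemma~\ref{lem:ambi}, these closure properties show that $\Qq(\Dd)$ is a deflation system.

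Now let $\Qq'=\Qq(\SQ)$, which contains $\Qq$. Then $\SQ$ is $\Qq'$-stable, so Theorem~\ref{thm:A} gives an equivalence $\SQ\simeq\ul{\mathrm{Sp}}^{\mathrm{gl}}_{\Qq'}$ that preserves $\bS$. We may therefore compute $\Phi^G\bP\Sigma^\infty_+$ by applying Theorem~\ref{intro:C} to either system.

Suppose that a surjection $q\colon\Gamma\to G$ lies in $\Qq'$ but not in $\Qq$. Let $U\subset B\Gamma$ be the subpresheaf of those maps $BL\to B\Gamma$ that have no section. We regard both as global spaces over $BG$ and consider the map
\begin{equation}\label{eq:test}
\Phi^G\bP\Sigma^\infty_+U\longrightarrow\Phi^G\bP\Sigma^\infty_+B\Gamma .
\end{equation}
If $L\to\Gamma$ has a section and $L\to\Gamma\to G$ lies in $\Qq$, then so does $q$, since sections are injective. Thus $U$ and $B\Gamma$ agree on all maps in $\Qq$, and Theorem~\ref{intro:C} for $\Qq$ shows that \eqref{eq:test} is a rational equivalence.

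But the complement of $U(q)$ in $(B\Gamma)(q)$ is $\Aut(q)$, because an injective endomorphism of a compact Lie group is invertible. So Theorem~\ref{intro:C} for $\Qq'$ shows that the rationalized cofiber of \eqref{eq:test} has the non-zero summand $(\lambda_q^{-1})_\bQ$. This contradiction proves $\Qq'=\Qq$.\qed

\begin{thebibliography}{CLL23b}

\bibitem[BDL26]{BDL} W.~Balderrama, J.~M.~Davies, and S.~Linskens, \emph{Ambidextrous global spectra and tempered cohomology}, preprint, 2026.

\bibitem[BL26]{BL} E.~Brink and T.~Lenz, \emph{Global $\infty$-categories and global Thom spectra}, arXiv:2608.28504.

\bibitem[Cno23]{Cno} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

\bibitem[CLL23a]{CLL1} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized stability and the universal property of global spectra}, arXiv:2301.08240.

\bibitem[CLL23b]{CLL2} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{The Adams isomorphism revisited}, arXiv:2311.04884.

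\bibitem[CLL24]{CLL3} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676.

\bibitem[tD79]{tD} T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem[GM20]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, arXiv:2004.10254.

\bibitem[Har20]{Har} Y.~Harpaz, \emph{Ambidexterity and the universality of finite spans}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[Ill83]{Ill} S.~Illman, \emph{The equivariant triangulation theorem for compact Lie groups}, Math. Ann. 262 (1983).

\bibitem[Kle01]{Kle} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).

\bibitem[LMS86]{LMS} L.~G.~Lewis, J.~P.~May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

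\bibitem[LY24]{LY} Y.-H.~Lin and M.~Yamashita, \emph{Topological elliptic genera I: The mathematical foundation}, arXiv:2412.02298.

\bibitem[Lin24]{Lin} S.~Linskens, \emph{Globalizing and stabilizing global $\infty$-categories}, arXiv:2401.02264.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mar21]{Mar} L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.

\bibitem[MW21]{MW1} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, arXiv:2111.14495.

\bibitem[MW22]{MW2} L.~Martini and S.~Wolf, \emph{Presentability and topoi in internal higher category theory}, arXiv:2209.05103.

\bibitem[MS06]{MS} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem[Par23]{Par} J.~Pardon, \emph{Orbifold bordism and duality for finite orbispectra}, Geom. Topol. 27 (2023).

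\bibitem[Rez14]{Rez} C.~Rezk, \emph{Global homotopy theory and cohesion}, preprint, 2014.

\bibitem[Sch18]{Sch1} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge Univ. Press, 2018.

\bibitem[Sch22]{Sch2} S.~Schwede, \emph{Global stable splittings of Stiefel manifolds}, Doc. Math. 27 (2022).

\end{thebibliography}

\end{document}
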